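# A maximum principle proof of the Vieira–Zhou intersection theorem for self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vieira and Zhou proved that a properly immersed self-shrinker $M^n\to\mathbb R^{n+1}$ meets every sphere $|x-v|^2=2n+|v|^2$ and every hyperplane through the origin, with rigidity. We prove this in two paragraphs by looking at the points of $M$ nearest to and farthest from $2v$. The proof uses no integration, volume estimate or spectral theory. The same method proves their theorem for cylinder shrinking Ricci solitons and improves one of its radii to the sharp value.

## 1. Introduction

An immersion $x:M^n\to\mathbb R^{n+1}$, $n\ge1$, is a *self-shrinker* if $\vec H+\frac12x^\perp=0$. Manifolds are smooth, nonempty and without boundary. We assume that $M$ is connected. This loses nothing in Theorems A and B, which can be applied to each component.

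For $v\in\mathbb R^{n+1}$ let
$$S_v=\{z\in\mathbb R^{n+1}:|z-v|^2=2n+|v|^2\}.$$
Let $\mathcal C$ consist of all the spheres $S_v$ and all hyperplanes through the origin.

**Theorem A.** *A properly immersed self-shrinker $x:M^n\to\mathbb R^{n+1}$ meets every member of $\mathcal C$. If $x(M)$ lies in one of the two closed regions bounded by a member $\Sigma$ of $\mathcal C$, then $x(M)=\Sigma$, and $\Sigma$ is either the sphere $S_0$ of radius $\sqrt{2n}$ or a hyperplane.*

This contains the main theorem of Vieira and Zhou [VZ, Theorem 1]. They write $v=tp$ with $|p|=1$ and regard the hyperplanes as the case $t=\infty$. They state rigidity for balls and halfspaces, and their method also gives it for exteriors of balls.

### Previous proofs

Vieira and Zhou write the defining function of $S_v$ as a sum of two eigenfunctions of the drift Laplacian and deduce that its Gaussian integral over $M$ vanishes. Their proof needs:

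- the theorem that proper self-shrinkers have polynomial volume growth and finite weighted volume [DX, CZ, CMZ];
- weighted $L^2$ bounds for the eigenfunctions;
- orthogonality of eigenfunctions on a noncompact manifold;
- a separate computation of which round spheres are self-shrinkers.

Versions in higher codimension are due to Hieu and Duyen [HD]. Tavares and Zhou [TZ] recently extended the volume growth approach to halfspace theorems for other flows.

Other proofs are known for the members of $\mathcal C$ that are themselves self-shrinkers. Pigola and Rimoldi [PR, Theorem 3] first proved the halfspace case, using weighted parabolicity. Cavalcante and Espinar [CE] proved it with catenoid-type barriers. Rimoldi [R, Remark 12] observed that parabolicity follows from Khas'minskii's criterion applied to $|x|^2$, without volume estimates. Parabolicity also handles balls and cylinders centred at the origin [HPR, IPR]. To my knowledge, the published proofs for the off-centre spheres all integrate over $M$.

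### What is new

The contribution is the proof. It rests on one observation: *the defining function of the sphere centred at $v$ is the drift Laplacian of the squared distance to $2v$.*

This distance attains the relevant extremum on $M$, so the ordinary maximum principle applies. None of the four ingredients above is needed, and neither is parabolicity. The equality case reduces to the equation $v=2v$, and the hyperplane case follows from the sphere case by compactness.

Section 2 is the complete proof of Theorem A. Section 3 proves the cylinder theorem [VZ, Theorem 3] in the same way and sharpens its part (b). The remaining theorem of [VZ] concerns the spectrum and is not needed for either result. For completeness, the appendix proves it directly by a standard method.

### Tools

Let $\mathcal L=\Delta+X$, where $X$ is a smooth vector field on a connected Riemannian manifold. We use two textbook facts.

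**Strong maximum principle** (Hopf; apply [GT, Theorem 3.5] in charts). If a smooth function $w$ satisfies $\mathcal Lw\ge0$ and attains its maximum, or satisfies $\mathcal Lw\le0$ and attains its minimum, then $w$ is constant.

**Open and closed.** If the image of a properly immersed hypersurface lies in a connected embedded hypersurface $\Sigma$, then it equals $\Sigma$. Indeed, it is open in $\Sigma$ by the inverse function theorem and closed by properness.

## 2. Proof of Theorem A

Let $\mathcal L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ be the drift Laplacian of Colding and Minicozzi [CM]. Since $\Delta x=\vec H$ and $\nabla x_i=e_i^\top$, we have
$$\mathcal Lx=\vec H-\tfrac12x^\top=-\tfrac12x,\qquad \sum_i|\nabla x_i|^2=n. \tag{1}$$
The product rule then gives, for every $v\in\mathbb R^{n+1}$,
$$\boxed{\ \mathcal L|x-2v|^2=2n-\langle x-2v,x\rangle=2n+|v|^2-|x-v|^2.\ } \tag{2}$$

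**Spheres.** Put $w=|x-2v|^2$. If $x(M)$ lies in the closed ball bounded by $S_v$, then $\mathcal Lw\ge0$ by (2), and $w$ attains its maximum because $M$ is compact by properness. If $x(M)$ lies in the closed exterior, then $\mathcal Lw\le0$, and $w$ attains its minimum by properness. In either case $w$ is constant by the strong maximum principle. Now (2) gives $x(M)\subset S_v$, so $x(M)=S_v$. All points of this sphere are therefore equidistant from $2v$, so $2v$ is its centre $v$, and $v=0$. In the remaining case $M$ has points on both sides of $S_v$, and it meets $S_v$ by connectedness. Thus $M$ meets every $S_v$.

**Hyperplanes.** Let $|p|=1$ and put $h=\langle x,p\rangle$. If $h$ takes both signs, it has a zero by connectedness. Otherwise we may assume $h\ge0$. For each $t>0$ we have just shown that $M$ meets $S_{-tp}$, so at some point of $M$
$$|x|^2+2th=2n.$$
This point lies in the compact set $K=\{|x|^2\le2n\}\subset M$ and satisfies $h\le n/t$. Since $t$ is arbitrary, $\min_Kh=0$, so $h$ attains its minimum on $M$. By (1), $\mathcal Lh=-h/2\le0$. The strong maximum principle gives $h\equiv0$, and hence $x(M)$ is the hyperplane $p^\perp$. $\qquad\blacksquare$

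**Remark 1 (why $2v$).** Vieira and Zhou split the right side of (2) as $(2n-|x|^2)+2\langle x,v\rangle$. The two terms have eigenvalues $1$ and $\frac12$ for $-\mathcal L$. Inverting $\mathcal L$ therefore doubles the linear term relative to the quadratic one, which moves the centre from $v$ to $2v$.

**Remark 2 (any codimension).** Formulas (1) and (2) hold in every codimension. The proof shows that a proper $n$-dimensional self-shrinker lying on one side of $S_v$, or of a hyperplane through the origin, is contained in it. In the sphere case both $|x-v|$ and $|x-2v|$ are constant. Hence $\langle x,v\rangle$ is constant, and it is zero by (1). Thus $x(M)\subset S_0\cap v^\perp$.

## 3. Cylinder shrinking solitons

Let $N^k$ be a closed connected Riemannian manifold. The cylinder solitons of [VZ] are the products $\mathbb R^d\times N$ with $N=S^k_{\sqrt{2(k-1)}}$ and potential $f=|x|^2/4$. Here $x$ denotes the Euclidean component of a point, also viewed as a vector field on the product. An immersion $M^n\to\mathbb R^d\times N$ is a self-shrinker if $\vec H+\frac12x^\perp=0$. If the immersion is proper, then so is $x:M\to\mathbb R^d$, because $N$ is compact.

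Define $\mathcal L$ as before. The coordinate fields $e_1,\dots,e_d$ are parallel, so $\nabla x_i=e_i^\top$ and $\Delta x_i=\langle\vec H,e_i\rangle$. The computation of (1) and (2) now gives, for $v\in\mathbb R^d$,
$$\mathcal Lx_i=-\tfrac12x_i,\qquad \mathcal L|x-2v|^2=2\sigma-|x|^2+2\langle x,v\rangle, \tag{3}$$
where $\sigma=\sum_{i=1}^d|e_i^\top|^2\le d$.

**Theorem B.** *Let $m=n-k\ge0$, and let $M^n$ be a self-shrinker hypersurface properly immersed in $\mathbb R^{m+1}\times N$.*

*(a) If $|x|^2\le2m$ on $M$, then the image of $M$ is $S^m_{\sqrt{2m}}\times N$. For $m=0$ this means $\{0\}\times N$.*

*(b) $M$ has a point where $|x|^2\le2m$.*

*(c) If $\langle x,p\rangle\ge0$ on $M$ for a unit vector $p\in\mathbb R^{m+1}$, then the image of $M$ is $p^\perp\times N$.*

Parts (a) and (c) are those of [VZ, Theorem 3]. Part (b) there says that $M$ cannot lie outside $\{|x|^2\le2(m+1)\}$. Our constant $2m$ is sharp, because $S^m_{\sqrt{2m}}\times N$ is a self-shrinker. The analogous sharp radius for cylinders in Euclidean space appears in [CE, IPR].

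*Proof.* For a local unit normal $\nu$ we have
$$\sigma=m+1-\sum_{i=1}^{m+1}\langle e_i,\nu\rangle^2\ge m,$$
with equality when $\nu$ is tangent to the Euclidean factor.

(a) Here $M$ is compact, and (3) gives $\mathcal L|x|^2\ge2m-|x|^2\ge0$. So $|x|^2$ is constant, and the same inequalities force $|x|^2=2m$. The image is open and closed in $S^m_{\sqrt{2m}}\times N$, and so equals it.

(b) Take a minimum point of $|x|^2$. If $x=0$ there, we are done. Otherwise $x^\top=\frac12\nabla|x|^2=0$ shows that $\nu=\pm x/|x|$, so $\sigma=m$ at that point. The second derivative test gives $0\le\mathcal L|x|^2=2m-|x|^2$ there.

(c) Put $h=\langle x,p\rangle\ge0$. For $t>0$, take a minimum point of $|x+2tp|^2$. By (3) and the second derivative test, $|x|^2+2th\le2(m+1)$ there. This point lies in the compact set $\{|x|^2\le2(m+1)\}$ and satisfies $h\le(m+1)/t$. Since $t$ is arbitrary, $h$ attains the value $0$. As $\mathcal Lh=-h/2\le0$, we get $h\equiv0$, and the image is $p^\perp\times N$. $\qquad\blacksquare$

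## Appendix. The spectral theorem

Nothing above depends on this appendix. It proves [VZ, Theorem 2] by the standard Lyapunov function method (compare [CGWW]), for which I claim no novelty.

Let $d\mu=e^{-|x|^2/4}\,d\mathrm{vol}$, and let $H^1(\mu)$ be the space of functions $\phi$ with $\phi,|\nabla\phi|\in L^2(\mu)$. A properly immersed $M$ is complete, so $C_c^\infty(M)$ is dense in $H^1(\mu)$. As usual, $-\mathcal L$ is the self-adjoint operator associated with the form $\int|\nabla\phi|^2d\mu$ on this space.

**Theorem C.** *For a self-shrinker of any codimension properly immersed in $\mathbb R^d\times N$, the operator $-\mathcal L$ on $L^2(\mu)$ has discrete spectrum. The constant $1$ is an eigenfunction with eigenvalue $0$. Each $x_i$ that is not identically zero is an eigenfunction with eigenvalue $\frac12$.*

*Proof.* Put $\rho=|x|^2$, a proper function on $M$. By (3), $\rho-2d\le-\mathcal L\rho$. For compactly supported Lipschitz $\phi$, integration by parts gives
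$$\int(\rho-2d)\phi^2\,d\mu\le2\int\phi\langle\nabla\phi,\nabla\rho\rangle\,d\mu. \tag{4}$$

First take $\phi=(1-\rho/R)_+$, for which the right side is nonpositive. As $R\to\infty$, monotone convergence gives
$$\int(\rho-2d)_+\,d\mu\le\int(2d-\rho)_+\,d\mu<\infty,$$
since the last integrand has compact support. Hence $\int(1+\rho)\,d\mu<\infty$. So $1$ and the $x_i$ lie in $H^1(\mu)$, and the claims about eigenfunctions follow from $\mathcal L1=0$ and (3).

Next, $|\nabla\rho|\le2\sqrt\rho$, so $2\phi\langle\nabla\phi,\nabla\rho\rangle\le\frac12\rho\phi^2+8|\nabla\phi|^2$. Thus (4) yields
$$\int\rho\phi^2\,d\mu\le4d\int\phi^2\,d\mu+16\int|\nabla\phi|^2\,d\mu.$$
By density this holds for all $\phi\in H^1(\mu)$. On the unit ball of $H^1(\mu)$ we therefore have $\int_{\{\rho>R\}}\phi^2\,d\mu\le(4d+16)/R$. Together with Rellich's theorem on compact subsets of $M$, this shows that the inclusion $H^1(\mu)\to L^2(\mu)$ is compact. Hence the spectrum is discrete. $\qquad\blacksquare$

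## References

[CE] M. P. Cavalcante and J. M. Espinar, *Halfspace type theorems for self-shrinkers*, Bull. Lond. Math. Soc. 48 (2016); arXiv:1412.3754.

[CGWW] P. Cattiaux, A. Guillin, F.-Y. Wang and L. Wu, *Lyapunov conditions for super Poincaré inequalities*, J. Funct. Anal. 256 (2009).

[CM] T. H. Colding and W. P. Minicozzi II, *Generic mean curvature flow I; generic singularities*, Ann. of Math. 175 (2012).

[CMZ] X. Cheng, T. Mejia and D. Zhou, *Stability and compactness for complete $f$-minimal surfaces*, Trans. Amer. Math. Soc. 367 (2015).

[CZ] X. Cheng and D. Zhou, *Volume estimate about shrinkers*, Proc. Amer. Math. Soc. 141 (2013).

[DX] Q. Ding and Y. L. Xin, *Volume growth, eigenvalue and compactness for self-shrinkers*, Asian J. Math. 17 (2013).

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HD] D. T. Hieu and N. T. M. Duyen, *Halfspace type theorems for self-shrinkers in arbitrary codimension*, Collect. Math. (2024).

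[HPR] A. Hurtado, V. Palmer and C. Rosales, *Parabolicity criteria and characterization results for submanifolds of bounded mean curvature in model manifolds with weights*, arXiv:1805.10055.

[IPR] D. Impera, S. Pigola and M. Rimoldi, *The Frankel property for self-shrinkers from the viewpoint of elliptic PDE's*, arXiv:1803.02332.

[PR] S. Pigola and M. Rimoldi, *Complete self-shrinkers confined into some regions of the space*, Ann. Global Anal. Geom. 45 (2014); arXiv:1212.4041.

[R] M. Rimoldi, *On a classification theorem for self-shrinkers*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1212.4037.

[TZ] J. Tavares and D. Zhou, *Volume growth of self-shrinkers of the $Q_k$-flow in $\mathbb R^{n+1}$*, arXiv:2609.26559.

[VZ] M. Vieira and D. Zhou, *Geometric properties of self-shrinkers in cylinder shrinking Ricci solitons*, J. Geom. Anal. 28 (2018); arXiv:1609.03247.
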